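\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFCm}{\mathrm{ZFC}^-}
\newcommand{\ZFCmm}{\mathrm{ZFC}\text{\tt -}}
\newcommand{\Los}{\L o\'s}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathbb X}
\newcommand{\one}{\mathbf 1}
\newcommand{\of}{\subseteq}
\newcommand{\image}{\mathbin{\hbox{\tt\char'42}}}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{How little does it take to break ZFC without power set?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gitman, Hamkins and Johnstone, extending work of Zarach, proved that set theory without power set behaves badly when it is axiomatized with replacement instead of collection. The cardinal $\omega_1$ can be singular, the sets of reals can have anomalous sizes, the theorems of \Los\ and Gaifman can fail, and bounded quantifiers can increase the complexity of a formula. We give a short proof of all these results from one construction, the bounded part of a product forcing extension. Replacement is verified by translating the theory of this model into each of its stages. The counterexamples about embeddings all come from one calculation, in which the ultrapower of the model turns out to be another instance of the construction.
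\end{abstract}

\maketitle

\section{Introduction}

Once the power set axiom is dropped from $\ZFC$, it matters how the other axioms are phrased. Following \cite{GHJ}, let $\ZFCmm$ consist of extensionality, foundation, pairing, union, infinity, separation, replacement and the well-ordering principle, and let $\ZFCm$ be the result of adding the collection scheme. The stronger theory holds in $H_\theta$ for regular uncountable $\theta$, and it supports the familiar arguments with ultrapowers and elementary embeddings. Zarach \cite{Z} discovered that the weaker theory does not prove collection, and Gitman, Hamkins and Johnstone \cite{GHJ} showed how much else is lost. Our purpose is to give a simpler proof of their results, which we gather into one statement, numbered as in their introduction.

Recall that a map $j:W\to N$ is \emph{cofinal} if $N=\bigcup j\image W$, and that the \emph{seed hull} of a set $S\of\bigcup j\image W$ is
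\[
\X_S=\{\,j(f)(s)\mid f\in W\text{ is a function and }s\in[S]^{<\omega}\cap\dom j(f)\,\}.
\]
Ultrapowers of a model are always formed with the functions in that model.

\begin{maintheorem}[Zarach; Gitman, Hamkins and Johnstone]
Each of the following occurs for some transitive model $W$ of $\ZFCmm$. Statement \textup{(4b)} is a consistency result relative to a measurable cardinal, and the others are theorems of $\ZFC$.
\begin{enumerate}
\item In $W$ the cardinal $\omega_1$ exists and is a countable union of countable sets, and collection fails.
\item In $W$ the cardinal $\omega_1$ exists, but no set of reals is uncountable.
\item In $W$ each $\aleph_n$ is the size of a set of reals, while $\aleph_\omega$ exists and is not.
\item The \Los\ theorem fails for a $\Sigma_1$-formula, and the ultrapower map is not $\Sigma_2$-elementary,
 \begin{enumerate}
 \item for a $W$-normal measure on $\omega_1^W$ whose ultrapower is a well-founded model of $\ZFCmm$;
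 \item for a normal measure $\mu\in W$ on a cardinal whose power set exists in $W$, the ultrapower being a well-founded model of $\ZFCmm$ that $W$ can construct and collapse;
 \item for every nonprincipal ultrafilter on $\omega$ in $W$, where $W$ has such ultrafilters and $P(\omega)$ exists in $W$.
 \end{enumerate}
\item There is an elementary embedding $j:W\to N$ such that $N$ and $U=\bigcup j\image W$ are transitive models of $\ZFCmm$, and the cofinal restriction $j:W\to U$ is $\Sigma_1$-elementary but not $\Sigma_2$-elementary. Thus both forms of the Gaifman theorem considered in \cite{GHJ} fail.
\item For this embedding, $U$ is a seed hull and is not a $\Sigma_1$-elementary substructure of $N$.
\end{enumerate}
Furthermore:
\begin{enumerate}
\setcounter{enumi}{6}
\item There is a $\Sigma_1$-formula $\sigma(x,y)$ such that $\ZFCmm$ does not prove $\forall x{\in}z\,\sigma(x,y)$ equivalent to any $\Sigma_1$-formula or to any $\Pi_1$-formula.
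\end{enumerate}
\end{maintheorem}

The only earlier proof of the whole theorem that we know is the one in \cite{GHJ}, which treats a series of models in turn. It verifies replacement by absorbing a copy of the forcing into a later factor and rearranging the generic filter, while keeping a name for the model fixed. Its results on embeddings use the ground model definability theorem, the L\'evy--Solovay theorem and several lifting arguments, one of them with a master condition.

Two observations allow us to do without these tools. The first is that each stage of the model can define the truth of any formula in the whole model, by a recursion that turns ``there exists'' into ``some bounded piece of the forcing forces that there exists.'' Separation is then immediate, and replacement takes a few lines. The second is that the construction, which we denote for the moment by $W_\lambda$, works for every limit ordinal $\lambda$ closed under addition. If $j$ is an ultrapower map of a suitable ambient forcing extension, then $j$ embeds $W_\lambda$ elementarily into the $W_{j(\lambda)}$ of the target, whereas the ultrapower of $W_\lambda$ itself is the $W_{\sup j\image\lambda}$ of the target. Both are therefore models of $\ZFCmm$, and statements (4a), (4b) and (5)--(7) come down to the discontinuity of $j$ at $\lambda$.

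Several ideas are inherited. Taking a union of partial extensions, and trapping a unique witness between two mutually generic copies of a forcing, is Zarach's method \cite{Z}, as presented in \cite{GHJ}; for later work on such unions see \cite{GM}. From \cite{GHJ} we take the derivation of the failure of \Los\ from uncollectable collapsing functions, the idea of collapsing only above the measure, and the use of countable hulls to avoid large cardinals. Our recursion on formulas is modeled on Steel's translation of the language of the generic multiverse \cite{St}; see also \cite[\S2.4]{BT}.

\section{One family of counterexamples}

Our ground model $M$ is a transitive model of $\ZFCm$. In applications one may take $M=V$ and pass to a forcing extension, which yields class models. Alternatively, having chosen the relevant cardinal $\lambda$ in $V$, one may let $M$ be the transitive collapse of a countable elementary substructure of $H_{\theta^+}$ containing $\lambda$, where $\theta\geq2^\lambda$, and work with the collapsed parameters. Generic filters then exist in $V$, and we obtain transitive set models outright.

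We use the following textbook facts about set forcing \cite{J}, which remain valid over models of $\ZFCm$ (compare \cite[\S1]{GJ}).
\begin{enumerate}
\item[(F1)] The forcing theorem holds and $M[G]\models\ZFCm$, even in the language with a predicate for $M$.
\item[(F2)] If $g\times h$ is $M$-generic for a product, then $h$ is $M[g]$-generic and $M[g]\cap M[h]=M$.\footnote{The equation goes back to Solovay \cite{So}. An $\in$-minimal counterexample $x$ is a subset of $M$. Take names $\dot x_0,\dot x_1$ for $x$ in the two factors and $(p,q)\in g\times h$ forcing $\dot x_0=\dot x_1$. If two extensions of $p$ disagreed about $\check y\in\dot x_0$, then an extension of $q$ deciding $\check y\in\dot x_1$ would contradict one of them. Hence $x=\{y\mid p\Vdash\check y\in\dot x_0\}\in M$.}
\item[(F3)] For a weakly homogeneous poset, the trivial condition $\one$ decides every assertion whose parameters lie in the ground model.
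\item[(F4)] Forcing of infinite size $\delta$ preserves the cardinals above $\delta$ and adds at most $2^\delta$ reals. If it is c.c.c., it preserves all cardinals and adds at most $\delta^\omega$ reals. Forcing that is ${\leq}\kappa$-closed adds no $\kappa$-sequences of ground model elements.
\end{enumerate}

\subsection{The bounded part of a product}\label{S.construction}

Working in $M$, fix an infinite regular cardinal $\rho$ and a limit ordinal $\lambda$ that is closed under addition and whose power set exists. Let $c$ be either the identity function on $\lambda$ or the constant function $1$. For $A\of\lambda\times\lambda$, let $\P_A$ consist of the partial functions $p$ from $A$ to $\lambda$ such that
\[
|p|<\rho\qquad\text{and}\qquad p(\nu,\xi)\leq c(\nu)\text{ for all }(\nu,\xi)\in\dom p,
\]
ordered by reverse inclusion. These posets are always computed in $M$. They are weakly homogeneous, in $M$ and hence in its extensions, since the values at each coordinate can be permuted independently.

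Call $A$ \emph{bounded} if $A\in M$ and $A\of\beta\times\beta$ for some $\beta<\lambda$. Let $G\of\P_{\lambda\times\lambda}$ be $M$-generic, write $M_A=M[G\cap\P_A]$, and put
\[
W=\bigcup\{\,M_A\mid A\text{ is bounded}\,\}.
\]
Two features of this directed union will be used. Let $A$ be bounded.
\begin{enumerate}
\item[(a)] If $B$ is bounded and disjoint from $A$, then $M_{A\cup B}$ is a $\P_B$-generic extension of $M_A$, because $\P_{A\cup B}\cong\P_A\times\P_B$. Every element of $W$ lies in such an extension.
\item[(b)] Every bounded $B$ has a \emph{copy} disjoint from $A$, meaning a bounded $C$ with $\P_C\cong\P_B$ in $M$. Indeed, if $A,B\of\beta\times\beta$, take $C=\{(\nu,\beta+\xi)\mid(\nu,\xi)\in B\}$.
\end{enumerate}

The set $\mathcal S=\{\P_B\mid B\text{ is bounded}\}$ belongs to $M$. To each formula $\varphi$, written with $\neg$, $\wedge$ and $\exists$, we assign a formula $\varphi^*$ having $\mathcal S$ as an additional parameter. The assignment leaves atomic formulas alone and commutes with the connectives, and
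\[
(\exists x\,\varphi)^*\quad\text{is}\quad\exists\,\Q\in\mathcal S\ \ \one\Vdash_\Q\exists x\,\varphi^*.
\]
All parameters under the forcing sign, including $\mathcal S$, stand for their check names.

\begin{lemma}\label{L.translation}
Suppose that $A$ is bounded and $\vec a\in M_A$.
\begin{enumerate}
\item[(i)] $W\models\varphi(\vec a)$ if and only if $M_A\models\varphi^*(\vec a)$.
\item[(ii)] If $B$ is bounded and disjoint from $A$, then $M_{A\cup B}$ contains some $b$ with $W\models\varphi(b,\vec a)$ if and only if $\one\Vdash_{\P_B}\exists x\,\varphi^*(x,\vec a)$ holds in $M_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on formulas, for all $A$ at once. In (i), atomic formulas and connectives are trivial. Suppose that (i) holds for $\varphi$. Then the left side of (ii) says that $M_{A\cup B}\models\exists x\,\varphi^*(x,\vec a)$, which is equivalent to the right side by (a) and (F3). So (ii) holds for $\varphi$. By (a), its left side holds for some $B$ disjoint from $A$ exactly when $W\models\exists x\,\varphi(x,\vec a)$. By (b), its right side holds for some such $B$ exactly when $M_A\models(\exists x\,\varphi)^*(\vec a)$. This proves (i) for $\exists x\,\varphi$.
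\end{proof}

\begin{theorem}\label{T.model}
$W$ is a transitive model of $\ZFCmm$.
\end{theorem}

\begin{proof}
A directed union of transitive models of $\ZFCm$ satisfies extensionality, foundation, pairing, union, infinity and the well-ordering principle. By lemma \ref{L.translation}(i), separation for $\varphi$ in $W$ follows from separation for $\varphi^*$ in any $M_A$ containing the parameters.

For replacement, suppose that $a,z\in M_A$ and $W\models\forall x{\in}a\,\exists!y\,\varphi(x,y,z)$. Fix $x\in a$. Its witness $y$ lies in $M_{A\cup B}$ for some bounded $B$ disjoint from $A$. Let $C$ be a copy of $B$ disjoint from $A\cup B$. By lemma \ref{L.translation}(ii), the model $M_{A\cup C}$ also contains a witness for $x$, which can only be $y$. So (F2), applied over $M_A$, gives
\[
y\in M_{A\cup B}\cap M_{A\cup C}=M_A.
\]
Thus all the witnesses lie in $M_A$, and replacement for $\varphi^*$ there forms the set of them.
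\end{proof}

\subsection{Singular successors and sets of reals}\label{S.collapse}

We now take $c$ to be the identity and $\lambda>\rho$ to be a strong limit cardinal of $M$. If $A\of\beta\times\beta$ with $\beta<\lambda$ infinite, then $|\P_A|\leq2^{|\beta|}<\lambda$. Say that $e$ \emph{covers} $\beta$ if $e$ is a function with domain $\rho$ and $\beta\of\ran e$.

\begin{lemma}\label{L.cover}
Each $\beta<\lambda$ is covered by an element of $W$, but no set in $W$ contains a cover for every $\beta<\lambda$. In particular, $\lambda=\rho^+$ in $W$, and collection fails there.
\end{lemma}

\begin{proof}
By density, the function $\xi\mapsto(\bigcup G)(\beta,\xi)$ on $\rho$ covers $\beta$, and it belongs to $M_{\{\beta\}\times\rho}$. On the other hand, any $a\in W$ lies in some $M_A$. By (F4) this model has a cardinal strictly between $\rho$ and $\lambda$, which no member of $a$ can cover.
\end{proof}

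\begin{theorem}[Zarach]\label{T.singular}
There is a transitive model of $\ZFCmm$ in which $\omega_1$ exists and is a countable union of countable sets, every set of reals is countable, and collection fails.
\end{theorem}

\begin{proof}
Take $\rho=\omega$ and $\lambda=\beth_\omega^M$. By lemma \ref{L.cover}, collection fails and $\omega_1^W=\lambda$, which is the union of the countable ordinals $\beth_n^M$. Any set of reals in $W$ lies in some $M_A$, where it has size less than $\lambda$ by (F4). It is therefore countable in $W$.
\end{proof}

The next theorem is our only use of the constant function $c$.

\begin{theorem}\label{T.reals}
There is a transitive model of $\ZFCmm$ in which $\aleph_\omega$ exists and the infinite sizes of sets of reals are exactly the $\aleph_n$ for $n<\omega$.
\end{theorem}

\begin{proof}
Starting in $L$ if necessary, assume that $2^\omega<\aleph_\omega$ in $M$. Take $c=1$, $\rho=\omega$ and $\lambda=\aleph_\omega^M$. The posets $\P_A$ are c.c.c., so $W$ and $M$ have the same cardinals. For $A=\omega_n\times\omega_n$, the model $M_A$ has at least $\aleph_n$ reals and at most $(\aleph_n^{\,\omega})^M=\max(\aleph_n,2^\omega)^M<\aleph_\omega$ of them. Every element of $W$ lies in one of these models.
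\end{proof}

This proves statements (1)--(3) of the Main Theorem.

\subsection{Violating the \Los\ and Gaifman theorems}\label{S.ultrapower}

Let $\kappa$ be an infinite regular cardinal of $M$. We use the collapse of \S\ref{S.collapse} with $\rho=\kappa^+$ and $\lambda=\beth_{\kappa+\kappa}$, and we fix an increasing cofinal map $h:\kappa\to\lambda$ in $M$. All the posets $\P_B$ are ${\leq}\kappa$-closed in $M$. They remain so in each $M_A$, which has no new $\kappa$-sequences of conditions. Since $M[G]$ is an extension of $M_A$ by one of them, we have:
\begin{equation}\label{E.closure}
\text{every function from $\kappa$ to $M_A$ in $M[G]$ belongs to $M_A$.}\tag{$\dagger$}
\end{equation}
Taking $A=\varnothing$ shows that $M$, $W$ and $M[G]$ have the same subsets of $\kappa$.

Let $\mu$ be any ultrafilter on the algebra $P(\kappa)^M$ whose members are all unbounded in $\kappa$. It need not belong to $M$. Let $j$ be the ultrapower map of the ambient structure $\langle M[G],\in,M\rangle$ by $\mu$. This structure satisfies $\ZFCm$ in its full language, so the \Los\ theorem holds for it and $j$ is elementary. The classes $M_A$ and $W$ are definable in it from $G$ and ground model parameters, so it makes sense to write $j(M_A)$ and $j(W)$.

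The ultrapower $\Ult(W,\mu)$ is the substructure $U=\{[f]\mid f\in W\}$ of the ambient ultrapower. Identifying each $j(a)$ with the collection of its members, we claim that
\begin{equation}\label{E.union}
U=\bigcup_{a\in W}j(a)=\bigcup_{A\text{ bounded}}j(M_A).\tag{$\ddagger$}
\end{equation}
If $f\in W$, then $[f]\in j(\ran f)$. If $a\in M_A$, then $j(a)\of j(M_A)$. Finally, an element of $j(M_A)$ is represented by a function from $\kappa$ to $M_A$, which lies in $W$ by \eqref{E.closure}. These three inclusions prove the claim.

It follows that $U$ is transitive in the ambient ultrapower, so that $\Ult(W,\mu)$ inherits the \Los\ theorem for $\Delta_0$-formulas. Thus $j:W\to U$ is $\Delta_0$-elementary and cofinal. It is then $\Sigma_1$-elementary, since any witness in $U$ can be bounded by some $j(a)$.

Let $\sigma(x,y)$ be the $\Sigma_1$-formula ``there is a function with domain $y$ whose range includes $x$,'' and let $\psi(z,y)$ be $\forall x{\in}z\,\sigma(x,y)$.

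\begin{theorem}\label{T.Los}
The \Los\ theorem for $\Ult(W,\mu)$ fails at $\sigma$. Moreover, $W\models\psi(\lambda,\rho)$ and $U\models\neg\psi(j(\lambda),j(\rho))$, so that $j:W\to U$ is not $\Sigma_2$-elementary.
\end{theorem}

\begin{proof}
By lemma \ref{L.cover} we have $W\models\psi(\lambda,\rho)$, and in particular $W\models\sigma(h(\alpha),\rho)$ for every $\alpha<\kappa$. Suppose that $\sigma([h],j(\rho))$ had a witness $[f]$ with $f\in W$. Then $f(\alpha)$ would cover $h(\alpha)$ for $\mu$-almost all $\alpha$, and hence for unboundedly many. The set $\ran f\in W$ would contain a cover for every $\beta<\lambda$, contrary to lemma \ref{L.cover}. So $U\models\neg\sigma([h],j(\rho))$, although $[h]\in j(\lambda)$.
\end{proof}

\begin{theorem}\label{T.Gaifman}
Suppose that $\Ult(M,\mu)$ is well-founded. Then the ambient ultrapower is well-founded, and after collapsing it we have:
\begin{enumerate}
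\item[(i)] $N=j(W)$ and $U=\bigcup j\image W$ are transitive models of $\ZFCmm$;
\item[(ii)] $j:W\to N$ is elementary;
\item[(iii)] $U$ is a seed hull and is not a $\Sigma_1$-elementary substructure of $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{E.closure}, the ambient ultrapower has the same ordinals as $\Ult(M,\mu)$, and so its rank function shows that it is well-founded. Since $W$ is definable in the ambient structure, $j:W\to N$ is elementary, and hence $N\models\ZFCmm$.

By elementarity, $j(M)$ is a transitive model of $\ZFCm$, over which $j(G)$ is generic for $j(\P_{\lambda\times\lambda})$. Let $\eta=\sup j\image\lambda$. This is a limit ordinal closed under addition, and $\eta\leq[h]<j(\lambda)$. Carry out the construction of \S\ref{S.construction} over $j(M)$, with $j(\rho)$ and $\eta$ in place of $\rho$ and $\lambda$, using the restriction of $j(G)$ to $\eta\times\eta$. The squares $j(\beta)\times j(\beta)$ for $\beta<\lambda$ are cofinal among the bounded sets of this construction, and the corresponding stages are the models $j(M_{\beta\times\beta})$. By \eqref{E.union}, the resulting model is $U$. So $U\models\ZFCmm$ by theorem \ref{T.model}.

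For (iii), let $\delta\in U$ be represented by the identity function on $\kappa$. Each element $j(f)(s)$ of $\X_{\{\delta\}}$ lies in $j(\ran f)\of U$. Conversely, if $f\in W$ has domain $\kappa$, then $[f]=j(f')(\{\delta\})$, where $f'(\{\alpha\})=f(\alpha)$. Thus $U=\X_{\{\delta\}}$. The assertion $\sigma([h],j(\rho))$ holds in $N$ by (ii), and we saw that it fails in $U$.
\end{proof}

\subsection{Three choices of ultrafilter}

It remains only to supply $\kappa$ and $\mu$.

\begin{corollary}
Statements \textup{(4a)}, \textup{(5)}, \textup{(6)} and \textup{(7)} of the Main Theorem hold.
\end{corollary}

\begin{proof}
Let $\pi:M\to H_{\theta^+}$ be elementary, with $M$ countable and transitive and $\theta\geq2^{\beth_{\omega_1+\omega_1}}$. The critical point of $\pi$ is $\kappa=\omega_1^M$. The derived ultrafilter
\[
\mu=\{\,Y\in P(\kappa)^M\mid\kappa\in\pi(Y)\,\}
\]
is $M$-normal and has no members bounded in $\kappa$. The ultrapower $\Ult(M,\mu)$ is well-founded, because $[f]\mapsto\pi(f)(\kappa)$ embeds it into $H_{\theta^+}$. Choose $G$ in $V$. By \eqref{E.closure}, $\kappa=\omega_1^W$ and $\mu$ is $W$-normal. Theorems \ref{T.Los} and \ref{T.Gaifman} now give (4a), (5) and (6).

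If $\ZFCmm$ proved $\psi$ equivalent to a $\Sigma_1$-formula or a $\Pi_1$-formula, then every $\Sigma_1$-elementary map between models of $\ZFCmm$ would preserve $\psi$. The map $j:W\to U$ does not, which proves (7).
\end{proof}

\begin{corollary}
Statement \textup{(4b)} of the Main Theorem holds.
\end{corollary}

\begin{proof}
Let $M=V$, and let $\mu$ be a normal measure on a measurable cardinal $\kappa$. By \eqref{E.closure}, $P(\kappa)$ exists in $W$ and $\mu$ is a normal measure there. Theorems \ref{T.Los} and \ref{T.Gaifman} apply, so we need only see that $W$ can compute the ultrapower. If $t\in M_A$ is transitive, then the functions from $\kappa$ to $t$ in $W$ all lie in $M_A$ by \eqref{E.closure}, and they form a set there, since $M_A\models\ZFC$. Thus $W$ can form and collapse the ultrapower of $t$. This ultrapower is a transitive part of $U$, so its collapse agrees with that of $U$. Every $f\in W$ maps into some such $t$, and hence $f\mapsto[f]$, the class $U$ and the map $j:W\to U$ are definable in $W$.
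\end{proof}

\begin{corollary}
Statement \textup{(4c)} of the Main Theorem holds.
\end{corollary}

\begin{proof}
Let $\kappa=\omega$. By \eqref{E.closure}, $P(\omega)^W=P(\omega)^M$ is a set in $W$, and the nonprincipal ultrafilters of $M$ remain ultrafilters in $W$. Theorem \ref{T.Los} applies to every nonprincipal ultrafilter on $\omega$ in $W$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Closing remarks}

It is noted in \cite{GHJ} that the counterexamples can be made to satisfy additional axioms, and ours have the same flexibility. In each application, every cardinal of $M$ that is at least $\lambda$ remains a cardinal in $W$. So if $M=V$, then $W$ contains $V$ and satisfies that $\aleph_\alpha$ exists for every ordinal $\alpha$. If $M$ is obtained from $H_{\theta^+}$, then $W$ has a largest cardinal, which bounds the hereditary size of every set. Taking $\lambda$ inaccessible in the proof of theorem \ref{T.singular} gives their variant in which every set of reals is countable and $\omega_1$ is regular, since $\lambda$ is then regular in each $M_A$. We have not treated the supplementary results of \cite{GHJ} that lie outside the Main Theorem, such as those on the dependent choice schemes.

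\end{document}
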